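\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hac}{\mathcal{H}_{\rm ac}}
\newcommand{\pout}{\psi_{\rm out}}
\newcommand{\pouth}{\widehat{\psi}_{\rm out}}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Flux-Across-Surfaces Theorem under optimal decay conditions on the potential and the scattering state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract.} We prove the flux-across-surfaces theorem (FAST) in three dimensions, for the signed and the absolute flux, for potentials that are $O(|x|^{-\rho})$ with $\rho>2$. The scattering state $\psi$ needs only finite energy and $|x|^{1/4}\psi\in L^2$. Zero-energy resonances are allowed. If zero is an eigenvalue, we require $|x|^s\psi\in L^2$ for some $s>\frac12$. Counterexamples show that the exponents $2$, $\frac14$ and $\frac12$ are optimal, endpoints included.}

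\section{Introduction}

A distant detector in a scattering experiment is expected to register the probability that flows through its surface. The flux-across-surfaces theorem (FAST) identifies this flow with the momentum distribution of the outgoing asymptote. Let $H=-\Delta+V$ on $L^2(\R^3)$, let $\psi=\Omega_+\pout$ be a scattering state, and put $u(t)=e^{-itH}\psi$. The radial flux density is
\[
j=2\im(\bar u\,\partial_ru).
\]
For a measurable set $\Sigma\subset S^2$ spanning the cone $C_\Sigma$, and for $T\in\R$, the FAST asserts that
\begin{equation}\label{fast}
\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}j\,dS\,dt
=\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}|j|\,dS\,dt
=\int_{C_\Sigma}|\pouth(\xi)|^2\,d\xi .
\end{equation}
The statement about $|j|$ says that the flux eventually points outwards. This is what allows it to be read as a crossing probability, and the derivation of the cross section in \cite{DGMZ} relies on it. For a recent treatment that includes models of the detector, see \cite{KT}.

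The relation was conjectured by Combes, Newton and Shtokhamer in 1975 \cite{CNS}. Daumer, D\"urr, Goldstein and Zangh\`i proved it for $V=0$ in 1996 \cite{DDGZ}. Amrein and Zuleta \cite{AZ} and Amrein and Pearson \cite{AP} treated short and long range potentials, assuming an energy cutoff on $\pout$. Teufel, D\"urr and M\"unch-Berndl \cite{TDM} removed the cutoff for $V=O(|x|^{-4-\epsilon})$ and Schwartz asymptotes, provided zero is neither an eigenvalue nor a resonance. Panati and Teta \cite{PT} admitted a resonance for point interactions. Dell'Antonio and Panati \cite{DP} admitted resonances and eigenvalues in potential scattering, for very regular data. Nagao \cite{Na} imposed conditions on $\psi$ alone; as reported in \cite{DMP}, his result concerns the signed flux and potentials decaying faster than $|x|^{-3}$.

The closest predecessor of this paper is the theorem of D\"urr, Moser and Pickl \cite{DMP}. They prove both equalities in \eqref{fast} for $V=O(|x|^{-4-\epsilon})$, H\"older continuous off finitely many points, when zero is neither an eigenvalue nor a resonance. Up to a time shift, their states satisfy $\lx^2H^n\psi\in L^2$ for $n\le8$ and $\lx^4H^n\psi\in L^2$ for $n\le3$.

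One would like \eqref{fast} to hold for every short range potential and every scattering state of finite energy. We show that this is false, and we find the decay exponents at which it breaks down. For $V=O(|x|^{-\rho})$ and $\lx^s\psi\in L^2$ they are as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & \eqref{fast} holds for & counterexample for\\ \hline
potential & $\rho>2$ & $\rho=2$, with $\psi\in C_c^\infty$\\
state, zero not an eigenvalue & $s\ge\frac14$ & every $s<\frac14$, with $V=0$\\
state, zero an eigenvalue & $s>\frac12$ & $s=\frac12$, with $V=-15\lx^{-4}$
\end{tabular}
\end{center}

We do not differentiate generalized eigenfunctions. Instead we estimate $u$ and $\partial_ru$ in $L^2$ of time and sphere, uniformly in the radius, by means of the resolvent. The use of smoothness in the sense of Kato for this problem goes back to \cite{AZ,AP}. Our analysis at zero energy follows the scheme of Jensen and Kato \cite{JK}, carried out under weaker decay. That the leading resonant term is real, and so drops out of the flux, was used in \cite{DP}.

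Section 2 fixes the notation and recalls known estimates. Section 3 states the results and proves the FAST from four lemmas. Section 4 contains the counterexamples. The four lemmas are proved in the appendix.

\section{The mathematical framework}

We write $H_0=-\Delta$. The convention $-\frac12\Delta+V$ of \cite{DMP} differs from ours by a rescaling of $t$ and $V$, which leaves \eqref{fast} unchanged.

\begin{definition}
A real potential $V$ is in $\mathcal V_\rho$ if $V\in L^2_{\rm loc}(\R^3)$ and $|V(x)|\le C|x|^{-\rho}$ for $|x|\ge R_0$, with some constants $C$ and $R_0\ge2$.
\end{definition}

For $\rho>1$ the operator $H$ is self-adjoint on the Sobolev space $H^2$ and has no singular continuous spectrum. The wave operators $\Omega_\pm=\text{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and their range is the absolutely continuous subspace $\Hac$ \cite{Ag}. For $\rho>2$ we have $V\in L^{3/2}$, so there are no positive eigenvalues \cite{IJ}. Unless stated otherwise we assume $\rho>2$, and we fix $0<\nu<\frac12$ with $2+2\nu\le\rho$.

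Let $L^{2,s}=\lx^{-s}L^2$, where $\lx=(1+|x|^2)^{1/2}$, and put
\[
\X=L^{2,3/2+\nu}\subset L^1,\qquad \Y=L^{2,1/2+\nu},\qquad \|\psi\|_*=\|\psi\|_{H^1}+\|\psi\|_{L^{2,1/4}}.
\]
The pairing $\langle f,g\rangle=\int fg$ is bilinear, and the Fourier transform is unitary. We write $B_R$ and $S_R$ for the ball and the sphere of radius $R$, and $\gamma_R$ for restriction to $S_R$. For a time interval $I$, $\|\cdot\|_I$ is the norm of $L^2(I\times S_R)$. Constants in $\lesssim$ may depend on $V$, on fixed exponents, and on $\psi$ when no norm of $\psi$ is displayed. They do not depend on radii, times or spectral parameters unless we say so.

The spectral parameter is $z=E+i\epsilon=k^2$ with $\im k\ge0$. We put $G(k)=(H-z)^{-1}$, and $G_0(k)$ is the operator with kernel $e^{ik|x-y|}/4\pi|x-y|$. The Laplace transform $\tilde w(z)=\int_0^\infty e^{izt}w(t)\,dt$ satisfies
\begin{equation}\label{planch}
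\|\tilde w(\cdot+i\epsilon)\|_{L^2(dE)}=\sqrt{2\pi}\,\|e^{-\epsilon t}w\|_{L^2(0,\infty)}.
\end{equation}
The Cauchy--Schwarz inequality and the decay of $V$ give
\begin{equation}\label{elem}
\|G_0(k)g\|_\infty\lesssim\|g\|_\Y,\qquad \lx^{1/2+\nu}V\in L^2,\qquad
\|Vw\|_\X\lesssim\|Vw\|_{L^2(B_{R_0})}+\|w\|_{L^{2,-1/2-\nu}}.
\end{equation}

We use the following known facts.

\begin{lemma}\label{known}
Uniformly in $D>0$, $\lambda>0$ and $k\ne0$:
\begin{itemize}
\item[(i)] $\|G_0(k)g\|_{L^2(B_D)}\lesssim D^{1/2}|k|^{-1}\|g\|_\Y$ and $\lambda\|\hat g(\lambda\,\cdot)\|_{L^2(S^2)}\lesssim\|g\|_\Y$.
\item[(ii)] $\|e^{-itH_0}g\|_{L^2(\R\times B_D)}\lesssim D^{1/2}\|g\|_{\dot H^{-1/2}}$ and $\sup_x\|(e^{-itH_0}g)(x)\|_{L^2(dt)}\lesssim\|g\|_{\dot H^{1/2}}$.
\item[(iii)] For $\ell=0,1,\dots$ and $r>0$, the function $\zeta_\ell(r)=\sqrt{\pi r/2}\,J_{\ell+1/2}(r)$ satisfies
\[
\zeta_\ell(r)^2\le\tfrac\pi2r,\qquad \zeta_\ell(r)^2\le r\,|r^2-\ell(\ell+1)|^{-1/2}.
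\]
\end{itemize}
\end{lemma}

Part (i) is the Agmon--H\"ormander estimate in its scale invariant form \cite{AH,PV}. The first bound in (ii) is local smoothing \cite{KPV}, and the second follows from Plancherel's theorem in $t$. The first bound in (iii) is $|J_{\ell+1/2}|\le1$. The second is trivial for $\ell=0$ and is Krasikov's inequality \cite[Section 3]{Kr} for $\ell\ge1$.

\begin{lemma}\label{fred}
On both $\X$ and $\Y$, the operator $VG_0(k)$ is compact, is norm continuous on $\{\im k\ge0\}$, and tends to zero as $|k|\to\infty$. For $k\neq0$, the operator
\[
A(k)=1+VG_0(k)
\]
is invertible unless $k^2$ is a negative eigenvalue of $H$.
\end{lemma}

This is the limiting absorption principle of \cite{Ag}. For our weights, note that $\int|x-y|^{-2}\langle y\rangle^{-2m}dy$ is $O(\lx^{-2\nu})$ for $m=\frac12+\nu$ and $O(\lx^{-2})$ for $m=\frac32+\nu$. Hence the kernels $VG_0(k)$ are dominated by one Hilbert--Schmidt kernel, which gives compactness and continuity. Decay in $k$ follows from Lemma \ref{known}(i) after approximating $V$ by bounded potentials of compact support.

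\section{The flux-across-surfaces theorem}

\begin{definition}
A state $\psi$ is in $\G$ if $\psi\in\Hac\cap H^1\cap L^{2,1/4}$ and, in case zero is an eigenvalue of $H$, also $\psi\in L^{2,s}$ for some $s>\frac12$.
\end{definition}

For $\chi\in L^2$, $x\in S_R$ and $t>0$ put
\[
p_R[\chi](t,x)=\frac{R}{8t^4}\Big|\hat\chi\Big(\frac x{2t}\Big)\Big|^2 .
\]
The substitution $\xi=x/2t$ turns $p_R[\chi]\,dS\,dt$ into $|\hat\chi(\xi)|^2d\xi$.

\begin{theorem}\label{main}
Let $V\in\mathcal V_\rho$ with $\rho>2$, and let $\psi=\Omega_+\pout\in\G$. Then
\[
\lim_{R\to\infty}\int_0^\infty\!\!\int_{S_R}\big|\,j-p_R[\pout]\,\big|\,dS\,dt=0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same hypotheses, \eqref{fast} holds for every measurable $\Sigma\subset S^2$ and every $T\in\R$.
\end{corollary}

\begin{proof}
For $T\ge0$, integrate over $[T,\infty)\times R\Sigma$ and substitute $\xi=x/2t$. For $T<0$, apply Theorem \ref{main} also to $\bar\psi\in\G$, whose evolution is $\overline{u(-t)}$. The flux during $[T,0]$ then corresponds to momenta $|\xi|>R/2|T|$, so $\int_T^0\int_{S_R}|j|\to0$.
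\end{proof}

\begin{theorem}\label{sharp}
The decay conditions in Corollary \ref{cor} are optimal in the following sense.
\begin{itemize}
\item[(i)] For $V=0$ there is a $\psi$, lying in every $H^m$ and in every $L^{2,s}$ with $s<\frac14$, such that
\[
\limsup_{R\to\infty}\int_R^{2R}\!\!\int_{S_R}|j|\,dS\,dt=\infty .
\]
\item[(ii)] For $V=-15\lx^{-4}$ there is a $\psi\in\Hac\cap L^{2,1/2}$, lying in every $H^m$, such that $\int_0^\infty\int_{S_R}|j|\,dS\,dt=\infty$ for all integers $R\ge1$.
\item[(iii)] There are a smooth $V\in\mathcal V_2$, a state $\psi\in\Hac\cap C_c^\infty$ and a hemisphere $\Sigma$ such that, for all $R>2$ and $T\in\R$,
\[
\lim_{T'\to\infty}\int_T^{T'}\!\!\int_{R\Sigma}j\,dS\,dt=-\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\psi\in H^2$, $j$ is defined on $S_R$ by the trace theorem. For $\psi\in H^1$ it is at first defined only for almost every $R$. We show below that $u(t,R\omega)$ and $\partial_ru(t,R\omega)$ are continuous in $R$ with values in $L^2_{\rm loc}(dt\,d\omega)$. This defines $j$ for every $R$.
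\end{remark}

\begin{remark}
Corollary \ref{cor} contains the FAST under conditions on the scattering state of \cite{DMP}, since a time shift only changes $T$. Theorem \ref{sharp}(iii) shows that the energy cutoff of \cite{AZ,AP} cannot be dropped for general short range potentials. Examples (i) and (ii) concern the absolute flux only. We do not claim that the finite energy assumption is optimal, or that every potential with a zero eigenvalue requires $s>\frac12$.
\end{remark}

We now state the four lemmas. For $\tau\ge R\ge2$ put
\[
\theta=\min(\tau/R,\ \tau^{1/2})\ge1 .
\]
Roughly, $1/\theta$ is the smallest momentum that is seen on $S_R$ before time $\tau$.

\begin{lemma}[Free waves]\label{free}
Let $u_0=e^{-itH_0}\psi$. Then:
\begin{itemize}
\item[(i)] $\|\gamma_Ru_0\|_\R\lesssim R^{1/2}\|\psi\|_2$ and $\|\gamma_R\partial_ru_0\|_\R\lesssim\|\psi\|_{\dot H^{1/2}}$ for all $R>0$.
\item[(ii)] $\|\gamma_Ru_0\|_{[0,\tau]}\lesssim\theta^{1/2-s}\|\psi\|_{L^{2,s}}$ for $\frac14\le s<\frac12$.
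\item[(iii)] $\|\gamma_R\partial_ru_0\|_{[\tau,\infty)}+\sup_{|x|\le R}\|u_0(\cdot,x)\|_{L^2(\tau,\infty)}\lesssim\theta^{-1/3}\|\psi\|_*$.
\item[(iv)] $\|Vu_0\|_{L^2((\tau,\infty);\Y)}\lesssim\tau^{-1/6}\|\psi\|_*$ for all $\tau>0$.
\end{itemize}
\end{lemma}

\begin{lemma}[Outgoing waves]\label{out}
In the norm of $L^2(S_R)$:
\begin{itemize}
\item[(i)] $\|\gamma_R\partial_rG_0(k)g\|+R^{-1}\|\gamma_RG_0(k)g\|\lesssim\|g\|_\Y$ for all $R>0$.
\item[(ii)] $\|\gamma_R\partial_rG_0(k)g\|\lesssim\min(1,|k|+R^{-1})\|g\|_\X$.
\item[(iii)] $\|\gamma_RG_0(k)g\|\lesssim\min(1,|k|\theta)^{1/2}\|g\|_\X$ if $\im k^2=1/\tau$.
\end{itemize}
\end{lemma}

\begin{lemma}[Zero energy]\label{zero}
The solutions of $H\phi=0$ that vanish at infinity are spanned by real functions $\phi_0,\dots,\phi_n$. Here $\phi_1,\dots,\phi_n$ is an orthonormal basis of $\ker H$, and either $\phi_0=0$, or $|x|\phi_0\to1$ and $\nabla\phi_0=O(|x|^{-2})$. For large $R$ put
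\[
\Gamma=\gamma_R\big(\partial_r-\partial_r\phi_0/\phi_0\big),\qquad\text{or }\ \Gamma=\gamma_R\partial_r\ \text{ if }\phi_0=0.
\]
One can choose $\phi_0$ and $0<k_0\le1$ so that $A(k)$ is invertible for $0<|k|\le k_0$, and
\[
f=A(k)^{-1}h=\sum_{l=0}^nc_lV\phi_l+g
\]
has the following properties. We write $c=(c_1,\dots,c_n)$, and $c_0=0$ if $\phi_0=0$.
\begin{itemize}
\item[(i)] $|k||c_0|+|k|^2|c|+\|g\|_\Y\lesssim\|h\|_\Y$ and $\|g\|_\X\lesssim\|h\|_\X+|k|^{\nu-1}\|h\|_\Y$.
\item[(ii)] $\|\Gamma G_0(k)f\|_{L^2(S_R)}\lesssim\|h\|_\Y+|c|$.
\item[(iii)] If $h=VG_0(k)\psi$ with $\psi\in\Y$ orthogonal to $\ker H$, then
\[
\Big|c_0-\frac{i\langle\phi_0,\psi\rangle}{4\pi k}\Big|+|c|+\|g\|_\X\lesssim|k|^{\nu-1}\|\psi\|_\Y .
\]
\end{itemize}
\end{lemma}

In particular, all negative eigenvalues lie below $-k_0^2$. By Lemma \ref{fred},
\begin{equation}\label{mid}
A(k)^{-1}\text{ is uniformly bounded on $\X$ and $\Y$ for }|k|\ge k_0,\ E\ge-k_0^2 .
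\end{equation}

From now on, \emph{Case I} means that zero is not an eigenvalue. \emph{Case II} means that it is; we then take $\nu$ so small that $\psi\in\Y$. For an analytic $\X$-valued function $f$ on $\{\im z>0\}$ put
\[
N_\beta(f)=\sup_{\epsilon>0}\big\|\min(1,|k|)^\beta f(E+i\epsilon)\big\|_{L^2(dE;\X)} .
\]

\begin{lemma}[Mapping lemma]\label{map}
Let $\psi\in\G$, $h(z)=VG_0(k)\psi$ and $f(z)=VG(k)\psi$. Then:
\begin{itemize}
\item[(i)] On each line $\im z=\epsilon$, the norm of $h$ in $L^2(\{|k|\le\kappa\},dE;\Y)$ is $\lesssim\kappa^{3/4}$.
\item[(ii)] $N_\beta(f)<\infty$ for all $\beta>\frac14$ in Case I, and for all $\beta>0$ in Case II.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ and $h$ be as in Lemma \ref{map}. The resolvent identity gives $A(k)f=h$ and
\begin{equation}\label{rep}
\tilde u=-iG_0(k)\big(\psi-f(z)\big).
\end{equation}
Thus $u=u_0+v$ with $\tilde v=iG_0f$. For $\im z>0$ we have $G_0f\in H^2$, so its traces and those of $\partial_rG_0f$ are continuous in $R$. By \eqref{planch}, Lemmas \ref{out}(i) and \ref{map}(ii) and dominated convergence, $v$ has the continuity claimed in Remark 1. For $u_0$ it follows from Lemma \ref{free}(i) by density.

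\medskip\noindent\emph{Step 1: bounds up to time $\tau$.}
Apply \eqref{planch} with $\epsilon=1/\tau$. Lemmas \ref{free}(ii) and \ref{out}(iii) give, for $\frac14\le s<\frac12$ and $0<\beta\le\frac12$,
\begin{equation}\label{size}
\|\gamma_Ru\|_{[0,\tau]}\lesssim\theta^{1/2-s}\|\psi\|_{L^{2,s}}+\theta^\beta N_\beta(f).
\end{equation}
Now let $\tau=MR$ with $R\ge M\ge1$. Then $\theta=M$, and $|k|\ge1/R$ on the line $\im z=1/\tau$. Adding Lemmas \ref{free}(i) and \ref{out}(ii), we obtain
\begin{equation}\label{early}
\|\gamma_Ru\|_{[0,MR]}+\|\gamma_R\partial_ru\|_{[0,MR]}\lesssim M^{1/2}\big(\|\psi\|_*+N_{1/2}(f)\big).
\end{equation}
Both estimates use only the representation \eqref{rep}, and not the special form of $f$.

\medskip\noindent\emph{Step 2: late times.}
We claim that for large $R$
\begin{equation}\label{late}
\|\Gamma u\|_{[\tau,2\tau]}\lesssim\theta^{-\alpha},\qquad \alpha=\tfrac13\ \text{ in Case I},\quad\alpha=\tfrac\nu9\ \text{ in Case II}.
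\end{equation}
Since $\partial_r\phi_0/\phi_0=O(1/R)$, Lemma \ref{free}(iii) gives this for $u_0$.

To treat $v$, put $z=E+i/\tau$, $z'=E+2i/\tau$ and $\delta w=w(z)-w(z')$. Then $\delta\tilde w$ is the Fourier transform of $(e^{-t/\tau}-e^{-2t/\tau})w$. The factor in front of $w$ is bounded below on $[\tau,2\tau]$, so
\[
\|\Gamma v\|_{[\tau,2\tau]}\lesssim\|\delta(\Gamma G_0f)\|_{L^2(dE\,dS)}.
\]
The same factor is at most $\min(1,t/\tau)$. Summing Lemma \ref{free}(iv) over dyadic time intervals therefore gives
\begin{equation}\label{dh}
\|\delta h\|_{L^2(dE;\Y)}\lesssim\tau^{-1/6}\le\theta^{-1/3}.
\end{equation}
Put $\kappa=k_0\theta^{-1}$ in Case I and $\kappa=k_0\theta^{-1/9}$ in Case II.

For $|E|\le\kappa^2$ we bound the values at $z$ and $z'$ separately, using Lemma \ref{zero}, or \eqref{mid} where $|k|\ge k_0$. In Case I we have $\|\Gamma G_0f\|\lesssim\|h\|_\Y$ and $|k|\lesssim1/\theta$. By Lemma \ref{map}(i) the contribution is $O(\theta^{-3/4})$. In Case II we have $\|\Gamma G_0f\|\lesssim|E|^{(\nu-1)/2}$, and the contribution is $O(\kappa^\nu)=O(\theta^{-\nu/9})$.

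For $|E|>\kappa^2$ we use the identities
\begin{equation}\label{prod}
\delta(\Gamma G_0f)=\Gamma(\delta G_0)f(z')+\Gamma G_0(k)\,\delta f,\qquad
A(k)\,\delta f=\delta h-V(\delta G_0)f(z').
\end{equation}
The $z$-derivative of the kernel of $G_0$ is bounded by $1/8\pi|k|$, and its gradient by $1/8\pi$. Between $z$ and $z'$ we have $|k|\ge\tau^{-1/2}$. Therefore
\[
\|\Gamma(\delta G_0)f(z')\|+\|V(\delta G_0)f(z')\|_\Y\lesssim(R/\tau+\tau^{-1/2})\|f(z')\|_1\lesssim\theta^{-1}\|f(z')\|_\X .
\]
In $L^2(|E|>\kappa^2)$ this is $\lesssim\theta^{-1}\kappa^{-1/2}N_{1/2}(f)\lesssim\theta^{-1/2}$.

It remains to bound $\Gamma G_0\,\delta f$. Suppose first that $E\ge-k_0^2$. By Lemma \ref{zero}(i),(ii), Lemma \ref{out}(i) and \eqref{mid}, the norm of $\Gamma G_0A^{-1}:\Y\to L^2(S_R)$ is $O(1)$ in Case I and $O(\kappa^{-2})=O(\theta^{2/9})$ in Case II. By \eqref{dh} and \eqref{prod}, the contribution is $O(\theta^{-1/3})$ in Case I and $O(\theta^{-1/9})$ in Case II.

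If $E<-k_0^2$, we use $\psi\in\Hac$ and the spectral theorem:
\[
\|\Gamma G_0\,\delta f\|\lesssim\|\delta f\|_\Y\lesssim\tau^{-1}\|(H-z)^{-1}(H-z')^{-1}\psi\|_{H^2}\lesssim\tau^{-1}|E|^{-1}.
\]
This contributes $O(\tau^{-1})$, and \eqref{late} is proved.

Because $\phi_0$ is real, $j=2\im(\bar u\,\Gamma u)$ on $S_R$. Apply \eqref{size} with $(s,\beta)=(\frac14,\frac3{10})$ in Case I, and with $(s,\beta)=(\frac12-\frac\nu{18},\frac\nu{18})$ in Case II. In both cases $\beta<\alpha$ and
\[
\int_\tau^{2\tau}\!\!\int_{S_R}|j|\lesssim\theta^{\beta-\alpha}.
\]
For $\tau=2^mMR$ and $R\ge M$ we have $\theta\ge2^{m/2}M$. Summing over $m\ge0$ yields
\begin{equation}\label{tight}
\int_{MR}^\infty\int_{S_R}|j|\,dS\,dt\lesssim M^{\beta-\alpha}.
\end{equation}

\medskip\noindent\emph{Step 3: approximation by smooth sources.}
Let $q(z)=(k/(k+i))^{1/2}$, so that $|q|\asymp\min(1,|k|)^{1/2}$. Then $N_{1/2}(f)$ is equivalent to the norm of $qf$ in the $\X$-valued Hardy space of the upper half plane. The functions $(mk/(mk+i))^{1/2}f$ themselves belong to this Hardy space. By dominated convergence on the boundary, they tend to $f$ in $N_{1/2}$ as $m\to\infty$. By the Paley--Wiener theorem they are Laplace transforms of elements of $L^2((0,\infty);\X)$.

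Hence, given $\eta>0$, there are $\psi_1\in C_c^\infty(\R^3)$ and $F\in C_c^\infty((0,\infty)\times\R^3)$ such that $f_1=i\tilde F$ satisfies
\[
\|\psi-\psi_1\|_*+N_{1/2}(f-f_1)<\eta .
\]
Let $u_1$ solve $i\partial_tu_1=H_0u_1+F$ with $u_1(0)=\psi_1$, and let $j_1$ be its radial flux. Then \eqref{rep} holds for $u_1,\psi_1,f_1$. Applying \eqref{early} to $u$, $u_1$ and $u-u_1$ gives, for $\eta\le1$,
\begin{equation}\label{approx}
\int_0^{MR}\!\!\int_{S_R}|j-j_1|\lesssim M\eta .
\end{equation}

For $t$ beyond some $t_1\ge1$ we have $u_1=e^{-itH_0}\chi$ with a Schwartz function $\chi$. We compare $\chi$ with $\pout$. By \eqref{rep}, the Abel mean $\epsilon\int_0^\infty e^{-\epsilon t}e^{itH_0}u(t)\,dt$ has Fourier transform
\[
\hat\psi(\xi)-\hat f(|\xi|^2+i\epsilon;\xi).
\]
It converges to $\pout$ as $\epsilon\to0$. The corresponding mean of $u_1$ converges to $\chi$. Put $g=f-f_1$. By Lemma \ref{known}(i) and $\X\subset L^1$,
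\[
\int|\hat g(|\xi|^2+i\epsilon;\xi)|^2d\xi\lesssim\int_0^\infty\min(\lambda^2,1)\|g(\lambda^2+i\epsilon)\|_\X^2\,d\lambda\lesssim N_{1/2}(g)^2 .
\]
Thus $\|\pout-\chi\|_2\lesssim\eta$, and so $\|p_R[\pout]-p_R[\chi]\|_{L^1}\lesssim\eta$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $U=(2it)^{-3/2}e^{i|x|^2/4t}\hat\chi(x/2t)$. The explicit free propagator gives, on $S_R$ for $t\ge t_1$ and every $m$,
\[
|u_1-U|+\big|\partial_ru_1-\tfrac{iR}{2t}U\big|\le C_m\,t^{-5/2}\langle R/t\rangle^{-m}.
\]
For $t\le t_1$ all four functions are $O(R^{-m})$ on $S_R$. So both differences tend to zero in $L^2([0,\infty)\times S_R)$. Since $2\im(\bar U\frac{iR}{2t}U)=p_R[\chi]$, it follows with \eqref{early} that $j_1-p_R[\chi]\to0$ in $L^1([0,MR]\times S_R)$. Together with \eqref{tight} and \eqref{approx} this gives
\[
\limsup_{R\to\infty}\int_0^\infty\!\!\int_{S_R}|j-p_R[\pout]|\lesssim M\eta+M^{\beta-\alpha}+\int_{|\xi|<1/2M}|\pouth|^2d\xi .
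\]
Let $\eta\to0$ and then $M\to\infty$.
\end{proof}

\section{Optimality of the conditions}

For $a,b\in H^2$ let $u_a=e^{-itH}a$, $u_b=e^{-itH}b$ and
\[
\J(a,b)=\bar u_a\,\partial_ru_b-u_b\,\partial_r\bar u_a .
\]
This form is sesquilinear, and $|\J(\psi,\psi)|=|j|$. We use a version of the uniform boundedness principle.

\begin{lemma}\label{baire}
Let $Y$ be a Fr\'echet space continuously embedded in $H^2$. Let $Q(a,b)$ be the supremum of $\int_I\int_{S_R}|\J(a,b)|$ over some family of pairs $(I,R)$. Then either $Q(\psi,\psi)=\infty$ on a residual subset of $Y$, or $Q(a,b)\le p(a)p(b)$ for some continuous seminorm $p$.
\end{lemma}

\begin{proof}
The sets $\{\psi:Q(\psi,\psi)\le m\}$ are closed, by Fatou's lemma. If none of them has an interior point, the first alternative holds. Otherwise the parallelogram identity for $\J$ shows that $Q(a,a)$ is bounded near $a=0$. Polarization and homogeneity then give the second alternative.
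\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
We let a packet at rest on $S_R$ interfere with a fixed outgoing wave. Let $Y$ be the intersection of all $H^m$ and of all $L^{2,s}$ with $s<\frac14$. Take the family $([R,2R],R)$, $R\ge1$. Radial free waves have the form $y(t,r)/r$, where $y$ is an odd solution in one dimension. Define $a$ and $b_R$ by
\[
y_a=\frac{r\,e^{-r^2/4(1+it)}}{(1+it)^{3/2}},\qquad
y_{b_R}=\frac{e^{-(r-R)^2/4(R+it)}-e^{-(r+R)^2/4(R+it)}}{(R+it)^{1/2}} .
\]
At $r=R$, for $R\le t\le2R$ and large $R$, the quantities $|y_a|$, $|\partial_ry_a|$ and $|y_{b_R}|$ are all comparable to $R^{-1/2}$, while $\partial_ry_{b_R}$ is exponentially small. Hence
\[
\int_R^{2R}\!\!\int_{S_R}|\J(a,b_R)|=4\pi\int_R^{2R}|\bar y_a\partial_ry_{b_R}-y_{b_R}\partial_r\bar y_a|\,dt\gtrsim1 .
\]
On the other hand $\|b_R\|_{H^m}\lesssim R^{-1/4}$ and $\|b_R\|_{L^{2,s}}\lesssim R^{s-1/4}$, so $b_R\to0$ in $Y$. By Lemma \ref{baire}, $Q(\psi,\psi)=\infty$ for some $\psi\in Y$. The integrals are bounded for $R$ in bounded sets, so the divergence occurs as $R\to\infty$.
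\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Here $H$ is the familiar linearization of $-\Delta w=3w^5$ at $w=\lx^{-1}$. It annihilates
\[
\phi_*=(|x|^2-1)\lx^{-3}\notin L^2\qquad\text{and}\qquad\varphi=x_1\lx^{-3}\in L^2 .
\]
All radial solutions of $H\phi=0$ are multiples of $\phi_*$. So elements of $\ker H$ have zero spherical means, and the spherical mean of $\phi_0$ is $\phi_*$. Let $\mathcal P$ be the sector of functions $x_1g(|x|)$. The radial part of $\varphi$ is positive, so on $\mathcal P$ we have $H\ge0$, with kernel spanned by $\varphi$.

Let $Y$ be the intersection of $\Hac$, $L^{2,1/2}$ and all $H^m$. Fix an integer $R\ge1$, on which constants may now depend. It suffices to exclude the second alternative of Lemma \ref{baire} for the single pair $([0,\infty),R)$, because countably many residual sets intersect.

\emph{The state $a$.} Choose a radial $a\in C_c^\infty$ that is orthogonal to the finitely many eigenfunctions with negative energy and has $\langle\phi_*,a\rangle\neq0$. Then $a\in Y$. The free wave starting from $a$ has square integrable traces by Lemma \ref{free}(i). For the scattered wave $v$, Lemma \ref{zero}(iii), Lemma \ref{out}(i) and \eqref{wb} below give
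\[
\tilde v=\frac{\langle\phi_*,a\rangle}{4\pi k}\,\phi_0+O(|k|^{\nu-1})\qquad(|k|\le k_0)
\]
in $L^2(S_R)$, and likewise for the radial derivative. For $|k|\ge k_0$, Lemma \ref{map}(ii) bounds these traces in $L^2(dE)$, uniformly in $\epsilon$. The Laplace transform of $t^{-1/2}1_{t\ge1}$ equals $\sqrt\pi e^{i\pi/4}/k+O(1)$ and is also $O(1/|z|)$. Using \eqref{planch} and taking spherical means, we find a constant $C_a\ne0$ with
\begin{equation}\label{ua}
(u_a,\partial_ru_a)-C_a\,t^{-1/2}(\phi_*,\partial_r\phi_*)\in L^2([1,\infty)\times S_R).
\end{equation}

\emph{The states $b_L$.} Choose $0\ne\chi\in\mathcal P\cap C_c^\infty(\{1<|x|<2\})$ with $\int x_1|x|^{-3}\chi=0$. For large $L$ put
\[
\chi_L=L^{-2}\chi(\cdot/L),\qquad b_L=(1+|x|^{-2})^{3/2}\chi_L .
\]
Then $\langle\varphi,b_L\rangle=0$, so $b_L\in Y$. Also $\|b_L\|_{L^{2,1/2}}+\|b_L\|_{H^m}\lesssim1$.

Let $U=e^{-itH_0}\chi_L$. By scaling and oddness in $x_1$, for $0\le t\le2L^2$ we have
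\[
|U|\lesssim L^{-3}|x|,\qquad|\nabla U|\lesssim L^{-3},\qquad|\partial_tU|\lesssim L^{-5}|x| .
\]
The difference $d=u_{b_L}-U$ solves $i\partial_td=Hd+VU$, with $\|d(0)\|_2\lesssim L^{-5/2}$ and $\|Hd(0)\|_2\lesssim L^{-4}$. Since $|x|V\in L^2$, Duhamel's formula for $d$ and for $\partial_td$ gives
\[
\|d\|_2\lesssim L^{-1},\qquad\|Hd\|_2\lesssim L^{-3}\qquad(0\le t\le2L^2).
\]
So for $\sigma\in[1,2]$ the functions $Ld(L^2\sigma)$ are uniformly bounded in $H^2$, and their weak limit points as $L\to\infty$ are multiples of $\varphi$. Since $\langle\varphi,u_{b_L}\rangle=0$,
\[
\langle\varphi,Ld(L^2\sigma)\rangle=-L\langle\varphi,U(L^2\sigma)\rangle\to-P(\sigma),\qquad
P(\sigma)=\int x_1|x|^{-3}e^{-i\sigma H_0}\chi\,dx .
\]
The traces of $w$ and $\partial_rw$ on $S_R$ are compact operators on $H^2$. Therefore, boundedly in $L^2(S_R)$,
\[
L\,(u_{b_L},\partial_ru_{b_L})(L^2\sigma)\to-P(\sigma)\|\varphi\|_2^{-2}(\varphi,\partial_r\varphi).
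\]

Write $\hat\chi=\xi_1\chi^\sharp(|\xi|)$. Then $P(\sigma)$ is a nonzero multiple of $\int_0^\infty e^{-i\sigma\lambda^2}\chi^\sharp(\lambda)\lambda^2d\lambda$. This is the boundary value of a nonzero Hardy function, so it vanishes on no interval. Moreover $\phi_*\partial_r\varphi-\varphi\,\partial_r\phi_*=-x_1|x|^{-1}\lx^{-4}$. With \eqref{ua} we conclude that, for some $c_*>0$ and all large $L$,
\begin{equation}\label{onescale}
\int_{L^2}^{2L^2}\!\!\int_{S_R}|\J(a,b_L)|\ge c_* .
\end{equation}

\emph{Summation.} Let $b=\sum\pm b_L$, summed over $N$ distinct large dyadic values of $L$. The supports are disjoint, so $p(b)\lesssim\sqrt N$ for every continuous seminorm $p$. The time intervals in \eqref{onescale} are disjoint too. On each of them, the average of $|\J(a,b)|$ over all choices of signs is at least $|\J(a,b_L)|$, by Jensen's inequality. Hence $Q(a,b)\ge c_*N$ for some choice of signs. For large $N$ this contradicts $Q(a,b)\le p(a)p(b)$.
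\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
We construct a slowly decaying vortex whose axis misses the origin. Put $x'=x-(1,0,0)$ and $r=|x'|$. Choose a smooth positive function $y_0$ on $(0,\infty)$ with $y_0=r^2$ for $r\le\frac12$ and $y_0=1$ for $r\ge1$. Let
\[
V=y_0''/y_0-2/r^2 .
\]
This potential is smooth and equals $-2/r^2$ for $r\ge1$. Let $\psi=(x_1'+ix_2')r^{-2}\chi(r)$, where $0\le\chi\in C_c^\infty(0,\infty)$ and $\chi\ne0$. Then
\[
u=(x_1'+ix_2')r^{-2}y(t,r),\qquad y=e^{-it\mathfrak h}\chi,\qquad\mathfrak h=-\partial_r^2+y_0''/y_0 .
\]
The potential of $\mathfrak h$ vanishes for $r\ge1$, and its regular zero-energy solution $y_0$ is positive and not in $L^2$. So $\mathfrak h$ has purely absolutely continuous spectrum, and $\psi\in\Hac$.

Let $y_\lambda\sim r^2$ be the regular solution at energy $\lambda^2$. It is entire in $\lambda^2$. For $r\ge1$,
\[
y_\lambda=A_\lambda\cos\lambda(r-1)+B_\lambda\sin\lambda(r-1),\qquad A_\lambda\to1,\quad B_\lambda\to0\quad(\lambda\to0).
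\]
The eigenfunction expansion on the half line reads
\[
y(t,r)=\frac2\pi\int_0^\infty e^{-it\lambda^2}\,\frac{y_\lambda(r)\int y_\lambda\chi}{A_\lambda^2+B_\lambda^2}\,d\lambda .
\]
For $r\ge1$ the amplitude is integrable and has a positive limit as $\lambda\to0$. Thus $y(\cdot,r)$ is the Fourier transform of an integrable function of $E=\lambda^2$ that behaves like $E^{-1/2}$ near $0$. It is therefore bounded but not in $L^2(\R)$. Since $y(-t)=\overline{y(t)}$,
\begin{equation}\label{sojourn}
\int_T^\infty|y(t,r)|^2dt=\infty\qquad(r\ge1).
\end{equation}

Let $\Sigma=\{\omega\in S^2:\omega_2>0\}$. On the plane $x_2=0$ the $x_2$-component of the current is $2x_1'|y|^2/r^4$. The continuity equation in the half ball gives, with an error of at most $\|\psi\|_2^2$,
\[
\int_T^{T'}\!\!\int_{R\Sigma}j\,dS\,dt=\int_T^{T'}\!\!\int_{(x_1'+1)^2+x_3^2<R^2}\frac{2x_1'|y|^2}{r^4}\,dx_1'\,dx_3\,dt+O(1).
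\]
The integrand is odd in $x_1'$, so the part of the disc with $x_1'>0$ cancels against its mirror image. What remains is a set of positive area on which $x_1'<0$ and $r\ge R-1>1$. By \eqref{sojourn}, the integral tends to $-\infty$.
\end{proof}

\section{Appendix}

We begin with an estimate for the radial equation, based on a monotone function of Sonin type. Let $\mu\ge0$, let $k\ne0$ be real, and let $y$ be a real solution of
\[
-y''+(\mu r^{-2}-k^2)y=g\quad\text{on }(0,\infty),\qquad y(0)=0.
\]
Suppose that $y'$ is bounded and that $y'^2+k^2y^2\to K_\infty$ as $r\to\infty$. We claim that, with an absolute constant,
\begin{equation}\label{ode}
\sup|y'|\lesssim K_\infty^{1/2}+\|g\|_{L^1}.
\end{equation}

Put $M=\sup|y'|$, $N=\|g\|_{L^1}$ and $r_0=\sqrt\mu/|k|$. The function $K=y'^2+(k^2-\mu r^{-2})y^2$ satisfies $K'\ge-2gy'$. Hence $y'^2\le K\le K_\infty+2NM$ for $r\ge r_0$.

Now suppose that $r_1<r_0$ and $y'(r_1)>N$. If $y(r_1)\le0$, then to the left of $r_1$ we have $y''\le|g|$ as long as $y\le0$. So $y'$ stays positive there, which contradicts $y(0)=0$. Hence $y(r_1)>0$, and the same argument to the right gives $y'(r_0)\ge y'(r_1)-N$. Applying this also to $-y$, we get $M\le N+(K_\infty+2NM)^{1/2}$. This proves \eqref{ode}. In particular $\sup_{\ell,r}|\zeta_\ell'(r)|<\infty$.

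\begin{proof}[Proof of Lemma \ref{free}]
Expand $u_0=\sum r^{-1}y_{\ell m}(t,r)Y_{\ell m}$ in spherical harmonics. Then
\[
y_{\ell m}=\sqrt{\tfrac2\pi}\int_0^\infty e^{-it\lambda^2}\zeta_\ell(\lambda r)a_{\ell m}(\lambda)\,d\lambda,\qquad
\sum\int\lambda^{2\sigma}|a_{\ell m}|^2d\lambda=\|\psi\|_{\dot H^\sigma}^2 .
\]

(i) This follows from Plancherel's theorem in $t$, together with $\zeta_\ell^2\le\pi r/2$ and $|\zeta_\ell'|+|\zeta_\ell|/r\lesssim1$.

(ii) The Fourier transform of $e^{-|t|/\tau}$ is a Poisson kernel. Schur's test and Lemma \ref{known}(iii), with $E_*=\ell(\ell+1)/R^2$, give
\[
\int e^{-|t|/\tau}|y_{\ell m}(t,R)|^2dt\lesssim\|a_{\ell m}\|_2^2\,\sup_E\int\frac{\tau}{1+\tau^2(E-E')^2}\frac{dE'}{|E'-E_*|^{1/2}}\lesssim\tau^{1/2}\|a_{\ell m}\|_2^2 .
\]
Combining this with (i), the part of $\psi$ outside $B_{R/2}$ contributes at most a constant times
\[
\min(\tau^{1/4},R^{1/2})R^{-s}\|\psi\|_{L^{2,s}}\le\theta^{1/2-s}\|\psi\|_{L^{2,s}} .
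\]

Next let $g$ be supported in $B_{R/2}$, and put $w=e^{-itH_0}g$ and $W=e^{-itH_0}(xg)$. The Galilean identity $W=(x+2it\nabla)w$ shows that on $S_R$
\[
2\im(\bar w\,\partial_rw)=\frac Rt|w|^2-\frac1t\re\Big(\bar w\,\frac xR\cdot W\Big).
\]
Let $M$ be the norm of the map $g\mapsto(R/t)^{1/2}w$ from $L^2(B_{R/2})$ to $L^2([t_0,\tau]\times S_R)$. It is finite for $t_0>0$. By the continuity equation, the integral of the left side is at most $\|g\|_2^2$. Since $\|xg\|_2\le\frac R2\|g\|_2$, we get $M^2\le1+\frac12M^2$. Letting $t_0\to0$ yields
\[
\|\gamma_Rw\|_{[0,\tau]}^2\le2(\tau/R)\|g\|_2^2 .
\]
If $g$ is supported in $B_D$ with $D\le R/2$, the bound $|w|\lesssim t^{-3/2}\|g\|_1$ also gives $\|\gamma_Rw\|^2_{[RD,\infty)}\lesssim D\|g\|_2^2$. Altogether $\|\gamma_Rw\|_{[0,\tau]}^2\lesssim\min(\tau/R,D)\|g\|_2^2$. Now decompose $\psi1_{B_{R/2}}$ into a ball of radius about $1$ and dyadic shells. The resulting sum is
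\[
\sum_D\min(\tau/R,D)^{1/2}D^{-s}\lesssim\min(\tau/R,R)^{1/2-s}\le\theta^{1/2-s}.
\]

(iii) Normalize $\|\psi\|_*=1$. Let $\Lambda$ be either $\gamma_R\partial_r$ or evaluation at a point of $\overline{B_R}$. Let $P_\lambda$, for dyadic $\lambda$, be smooth Littlewood--Paley projections onto $\lambda/2\le|\xi|\le2\lambda$. By (i) and Lemma \ref{known}(ii),
\[
\|\Lambda e^{-itH_0}P_\lambda g\|_{L^2}\lesssim\lambda^{1/2}\|P_\lambda g\|_2 .
\]
So the frequencies $\lambda\le4/\theta$ contribute $O(\theta^{-1/2})$. Since $\psi\in H^1$, the frequencies $\lambda>\tau^{1/3}$ contribute $O(\tau^{-1/6})$.

For each remaining $\lambda$, split $\psi$ at $|y|=\lambda\tau/4$. The outer parts contribute
\[
\sum_{\lambda\le\tau^{1/3}}\lambda^{1/2}(\lambda\tau)^{-1/4}\lesssim\tau^{-1/6}.
\]
For the inner parts and $t\ge\tau$ we have $|x-y|\le\lambda t/2$. The phase in the kernel of $e^{-itH_0}P_\lambda$ is then not stationary. Hence the kernel is $O(\lambda^3(\lambda^2t)^{-4})$, and its gradient carries one more factor $\lambda$. The inner part has $L^1$ norm $O((\lambda\tau)^{3/2})$, and $R\lambda\le\lambda^2\tau$. So it contributes $O(\lambda^{1/2}(\lambda^2\tau)^{-1})$. The sum over $\lambda>\tau^{-1/2}$ is $O(\tau^{-1/4})$. Finally, $\tau^{-1/6}\le\theta^{-1/3}$.

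(iv) For bounded $\tau$ this follows from \eqref{elem} and Lemma \ref{known}(ii). For large $\tau$, use (iii) with $R=R_0$ inside $B_{R_0}$. Outside, note that integrating (i) gives $\|e^{-itH_0}g\|_{L^2(\R\times B_D)}\lesssim D\|g\|_2$. Split $\psi$ at $|y|=L=\tau^{2/3}$ and use the dispersive bound on the inner part. For $D\ge1$ this gives
\[
\|u_0\|_{L^2((\tau,\infty)\times B_D)}\lesssim DL^{-1/4}+D^{3/2}\tau^{-1}L^{5/4}\lesssim D^{3/2}\tau^{-1/6}.
\]
Since $\lx^{1/2+\nu}|V|\lesssim\lx^{-3/2-\nu}$ outside $B_{R_0}$, the sum over dyadic $D$ converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{out}]
(i) The bound on $\gamma_RG_0g$ follows from \eqref{elem}. For the derivative, let $g\in C_c^\infty$ and first let $k\neq0$ be real. Write
\[
G_0g=\sum r^{-1}y_{\ell m}Y_{\ell m},\qquad g=\sum r^{-1}g_{\ell m}Y_{\ell m}.
\]
Then $y_{\ell m}\sim\alpha_{\ell m}e^{ikr}$ at infinity, with $\sum|\alpha_{\ell m}|^2=\frac\pi2\|\hat g(k\,\cdot)\|_{L^2(S^2)}^2$. Apply \eqref{ode} to real and imaginary parts, and use Lemma \ref{known}(i):
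\[
\|\gamma_R\partial_rG_0g\|^2\le4\sum\sup|y_{\ell m}'|^2\lesssim\sum\big(k^2|\alpha_{\ell m}|^2+\|g_{\ell m}\|_{L^1}^2\big)\lesssim\|g\|_\Y^2 .
\]
The function $k\mapsto\gamma_R\partial_rG_0(k)g$ is bounded and continuous on $\{\im k\ge0\}$ and analytic inside. The maximum principle extends the estimate to all $k$, and density extends it to all $g\in\Y$.

For (ii) and (iii), split $g=g_1+g_2$ with $g_1=g1_{B_{R/2}}$. Then $\|g_1\|_1\lesssim\|g\|_\X$ and $\|g_2\|_\Y\lesssim R^{-1}\|g\|_\X$.

(ii) Estimate the kernel pointwise for $g_1$, and use (i) for $g_2$.

(iii) The kernel gives $\|\gamma_RG_0g_1\|\lesssim e^{-R\im k/2}\|g\|_\X$. For $w=G_0g_2$, part (i) gives $\|\gamma_Rw\|\lesssim\|g\|_\X$. The trace inequality, Lemma \ref{known}(i) and part (i) also give
\[
\|\gamma_Rw\|^2\lesssim R^{-1}\|w\|_{L^2(B_{2R})}^2+\|w\|_{L^2(B_{2R})}\|\partial_rw\|_{L^2(B_{2R})}\lesssim\big((R|k|)^{-2}+(R|k|)^{-1}\big)\|g\|_\X^2 .
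\]
Altogether $\|\gamma_RG_0g\|\lesssim\min(1,(R\im k)^{-1/2})\|g\|_\X$. If $\im k^2=1/\tau$, then $(R\im k)^{-1}\le2|k|\tau/R$ and $1\le|k|\tau^{1/2}$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
\emph{Zero modes.} Let $\mathcal M$ be the space of solutions of $H\phi=0$ that vanish at infinity. By \eqref{elem} and Liouville's theorem, $\phi=-G_0(0)V\phi$ for $\phi\in\mathcal M$. The map $\phi\mapsto V\phi$ is a bijection from $\mathcal M$ onto the kernel of $A(0)$ in $\Y$, which is finite dimensional.

Cauchy--Schwarz gives $|\phi|\lesssim\lx^{-\nu}$. Inserting a bound $\lx^{-\sigma}$ into the integral equation improves it to $\lx^{-\min(1,\sigma+\nu)}$. After finitely many steps $|\phi|\lesssim\lx^{-1}$, so $V\phi\in\X$. It follows that
\[
|x|\phi\to-\frac1{4\pi}\int V\phi,\qquad\nabla\phi=O(|x|^{-2}).
\]
If $\int V\phi=0$, we may subtract $1/4\pi|x|$ from the kernel, and the same iteration yields $|\phi|\lesssim\lx^{-2}$. Hence $\ker H=\{\phi\in\mathcal M:\int V\phi=0\}$. This gives the basis in the lemma, with $\int V\phi_0=-4\pi$ unless $\phi_0=0$. If $\phi_0=0$, all terms with index $0$ below are to be omitted.

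Let $\mathcal Z$ be $\X$ or $\Y$, and let $\mathcal Z'=\{g\in\mathcal Z:\langle\phi,g\rangle=0\text{ for all }\phi\in\mathcal M\}$. For $0\neq\phi\in\mathcal M$ we have $\langle\bar\phi,V\phi\rangle=-\langle\overline{V\phi},G_0(0)V\phi\rangle<0$. Hence $\mathcal Z=V\mathcal M\oplus\mathcal Z'$. By Lemma \ref{fred}, $A(0)$ has closed range, and therefore
\begin{equation}\label{coerc}
\|g\|_{\mathcal Z}\lesssim\|A(0)g\|_{\mathcal Z}\qquad(g\in\mathcal Z').
\end{equation}

\emph{Expansions.} Let $|k|\le1$. Put $\eta(r)=(e^{ikr}-1)/r$ and
\[
w_l=(G_0(k)-G_0(0))V\phi_l=\frac1{4\pi}\int\eta(|x-y|)V\phi_l(y)\,dy,
\]
so that $G_0(k)V\phi_l=-\phi_l+w_l$. From $\eta=ik\int_0^1e^{ikr\sigma}d\sigma$ we obtain
\begin{align*}
|\eta|&\lesssim\min(|k|,r^{-1}),&|\eta-ik|&\lesssim|k|^{1+\nu}r^\nu,\\
|\eta'|&\lesssim|k|\min(|k|,r^{-1}),&|\eta'+k^2/2|&\lesssim|k|^{2+\nu}r^\nu .
\end{align*}
We have $\lx^\nu V\phi_0\in L^1$. For $l\ge1$ we have $\lx^{1+\nu}V\phi_l\in L^1$, and we may subtract $\eta(|x|)$ in the integral. Hence, for $l\ge1$,
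\begin{equation}\label{wb}
|w_0|\lesssim\min(|k|,\lx^{-1}),\qquad|\nabla w_0|\lesssim|k|\lx^{-1},\qquad|w_l|\lesssim|k|\min(|k|,\lx^{-1}).
\end{equation}
Also $w_l=k^2\omega_l+O(|k|^{2+\nu}\lx^\nu)$, with the real bounded function
\[
\omega_l(x)=-\frac1{8\pi}\int(|x-y|-|x|)V\phi_l(y)\,dy .
\]
For $k=i\kappa$ and $l,m\ge1$, the equation $V\phi_l=-H_0\phi_l$ gives
\[
\langle V\phi_m,w_l\rangle=k^2\langle H_0(H_0+\kappa^2)^{-1}\phi_m,\phi_l\rangle .
\]
Letting $\kappa\to0$ shows that $\langle V\phi_m,\omega_l\rangle=\delta_{lm}$. By subtracting a real combination of $\phi_1,\dots,\phi_n$ from $\phi_0$, we can therefore arrange that $\langle V\phi_0,\omega_l\rangle=0$ for all $l\ge1$. The symmetric matrix $\langle V\phi_m,w_l\rangle$ then satisfies, for $l\ge1$ and $m\ge0$,
\begin{equation}\label{matrix}
\langle V\phi_0,w_0\rangle=4\pi ik+O(|k|^{1+\nu}),\qquad\langle V\phi_m,w_l\rangle=k^2\delta_{lm}+O(|k|^{2+\nu}).
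\end{equation}
Finally, $\min(|k|,\lx^{-1})$ has norm $O(|k|^\nu)$ in $L^{2,-1/2-\nu}$, the dual of $\Y$.

\emph{Proof of (i).} Write $f=\sum c_lV\phi_l+g$ with $g\in\mathcal Z'$, and put $\mu=|k||c_0|+|k|^2|c|$. The equation $A(k)f=h$ reads
\begin{equation}\label{fesh}
A(k)g+\sum_lc_lVw_l=h .
\end{equation}
For small $k$, \eqref{coerc} holds with $A(k)$ in place of $A(0)$. With \eqref{elem} and \eqref{wb} this gives
\begin{equation}\label{gb}
\|g\|_\Y\lesssim\|h\|_\Y+\mu,\qquad\|g\|_\X\lesssim\|h\|_\X+|k|^{\nu-1}\mu .
\end{equation}
Now pair \eqref{fesh} with $\phi_0$ and with $\phi_l$, $l\ge1$. Use \eqref{matrix} and the identity $\langle\phi_m,A(k)g\rangle=\langle w_m,g\rangle$. The result is
\begin{align}
4\pi ikc_0&=\langle\phi_0,h\rangle+O\big(|k|^\nu(\mu+\|g\|_\Y)\big),\label{c0}\\
k^2c_l&=\langle\phi_l,h\rangle+O\big(|k|^{2+\nu}|c|+|k|^{1+\nu}(\mu+\|g\|_\Y)\big).\label{cl}
\end{align}
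For small $k$, \eqref{gb}--\eqref{cl} imply $\mu+\|g\|_\Y\lesssim\|h\|_\Y$. So $A(k)$ is injective, hence invertible, and (i) holds.

\emph{Proof of (ii).} Since $\Gamma\phi_0=0$, we have $\Gamma G_0V\phi_0=\Gamma w_0$. By \eqref{wb} this has norm $O(|k|)$ in $L^2(S_R)$. Apply Lemma \ref{out}(i) to the other terms of $f$, and then use (i).

\emph{Proof of (iii).} Normalize $\|\psi\|_\Y=1$. By \eqref{elem}, $\|h\|_\Y\lesssim1$. By \eqref{elem} and Lemma \ref{known}(i),
\[
\|G_0\psi\|_{L^2(B_D)}\lesssim\min(D^{3/2},D^{1/2}|k|^{-1}).
\]
Summing over dyadic $D$ gives $\|h\|_\X\lesssim|k|^{\nu-1}$, and then $\|g\|_\X\lesssim|k|^{\nu-1}$ by (i). Next, $\langle\phi_l,h\rangle=\langle w_l-\phi_l,\psi\rangle$. For $l=0$ this is $-\langle\phi_0,\psi\rangle+O(|k|^\nu)$. For $l\ge1$ it is $O(|k|^{1+\nu})$, because $\psi$ is orthogonal to $\ker H$. Insert these values into \eqref{c0} and \eqref{cl}.
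\end{proof}

\begin{proof}[Proof of Lemma \ref{map}]
Fix $\epsilon>0$. For dyadic $\kappa$ let $I_\kappa=\{E:\kappa/2<|k|\le\kappa\}$, a set of measure at most $2\kappa^2$. Put $\psi_\lambda=P_\lambda\psi$. Hardy's inequality in the Fourier variable and $\psi\in H^1$ give $\|\psi_\lambda\|_2\lesssim\min(\lambda^{1/4},\lambda^{-1})$. We claim that
\begin{align*}
\sup_x\|G_0\psi_\lambda(x)\|_{L^2(I_\kappa)}&\lesssim\frac{\kappa\lambda^{3/2}}{\max(\kappa,\lambda)^2}\|\psi_\lambda\|_2,\\
D^{-1/2}\|G_0\psi_\lambda\|_{L^2(I_\kappa\times B_D)}&\lesssim\frac{\kappa\lambda^{1/2}}{\max(\kappa,\lambda)^2}\|\psi_\lambda\|_2 .
\end{align*}
For $\kappa/8\le\lambda\le8\kappa$ this follows from \eqref{planch} and Lemma \ref{known}(ii). For the other $\lambda$, the function $w=G_0\psi_\lambda$ satisfies $\|w\|_2\lesssim\max(\kappa,\lambda)^{-2}\|\psi_\lambda\|_2$. Bernstein's inequality gives $\|w\|_\infty\lesssim\lambda^{3/2}\|w\|_2$, and hence $\|w\|_{L^2(B_D)}\lesssim(D\lambda)^{1/2}\|w\|_2$. This proves the claim.

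Sum over $\lambda$ and use \eqref{elem}:
\begin{gather*}
\|h\|_{L^2(I_\kappa;\Y)}\lesssim\kappa^{3/4},\qquad\|h\|_{L^2(I_\kappa;\X)}\lesssim\kappa^{-1/4}\qquad(\kappa\le1),\\
\|h\|_{L^2(I_\kappa;\X)}\lesssim\kappa^{-1/2}\qquad(\kappa\ge1).
\end{gather*}
This proves (i).

For (ii) we distinguish three regions. First let $|k|\le k_0$. In Case I, Lemma \ref{zero}(i) gives $\|f\|_\X\lesssim\|h\|_\X+|k|^{-1}\|h\|_\Y$, which has norm $O(\kappa^{-1/4})$ in $L^2(I_\kappa)$. In Case II, Lemma \ref{zero}(iii) gives $\|f\|_\X\lesssim|k|^{-1}$, which has norm $O(1)$ in $L^2(I_\kappa)$. After multiplication by $\kappa^\beta$, these bounds are summable for the stated values of $\beta$.

For $|k|\ge k_0$ and $E\ge-k_0^2$, we have $\|f\|_\X\lesssim\|h\|_\X$ by \eqref{mid}.

Finally let $E<-k_0^2$. By interpolation, the domain of $|H|^{\sigma/2}$ is $H^\sigma$ for $0\le\sigma\le2$. Since $\psi\in\Hac$, the spectral theorem gives
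\[
\|f\|_\X\lesssim\|G(k)\psi\|_{H^{7/4}}\lesssim|E|^{-5/8}\|\psi\|_{H^1},
\]
and this is square integrable over the region. All the bounds are uniform in $\epsilon$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{AH} S. Agmon, L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.
\bibitem{AP} W. O. Amrein, D. B. Pearson, Flux and scattering into cones for long range and singular potentials, J. Phys. A 30 (1997), 5361--5379.
\bibitem{AZ} W. O. Amrein, J. L. Zuleta, Flux and scattering into cones in potential scattering, Helv. Phys. Acta 70 (1997), 1--15.
\bibitem{CNS} J.-M. Combes, R. G. Newton, R. Shtokhamer, Scattering into cones and flux across surfaces, Phys. Rev. D 11 (1975), 366--372.
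\bibitem{DDGZ} M. Daumer, D. D\"urr, S. Goldstein, N. Zangh\`i, On the flux-across-surfaces theorem, Lett. Math. Phys. 38 (1996), 103--116.
\bibitem{DP} G. F. Dell'Antonio, G. Panati, The flux-across-surfaces theorem and zero-energy resonances, J. Stat. Phys. 116 (2004), 1161--1180.
\bibitem{DGMZ} D. D\"urr, S. Goldstein, T. Moser, N. Zangh\`i, A microscopic derivation of the quantum mechanical formal scattering cross section, arXiv:quant-ph/0509010.
\bibitem{DMP} D. D\"urr, T. Moser, P. Pickl, The flux-across-surfaces theorem under conditions on the scattering state, arXiv:math-ph/0408014.
\bibitem{IJ} A. D. Ionescu, D. Jerison, On the absence of positive eigenvalues of Schr\"odinger operators with rough potentials, Geom. Funct. Anal. 13 (2003), 1029--1081.
\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.
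\bibitem{KT} R. Kaimal, R. Tumulka, Scattering cross section formula derived from macroscopic model of detectors, arXiv:2601.01625.
\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{Kr} I. Krasikov, Some asymptotics for the Bessel functions with an explicit error term, arXiv:1107.2007.
\bibitem{Na} T. Nagao, On the flux-across-surfaces theorem for short-range potentials, Ann. Henri Poincar\'e 5 (2004), 119--133.
\bibitem{PT} G. Panati, A. Teta, The flux-across-surfaces theorem for a point interaction Hamiltonian, arXiv:math-ph/9908008.
\bibitem{PV} B. Perthame, L. Vega, Morrey--Campanato estimates for Helmholtz equations, J. Funct. Anal. 164 (1999), 340--355.
\bibitem{TDM} S. Teufel, D. D\"urr, K. M\"unch-Berndl, The flux-across-surfaces theorem for short range potentials and wave functions without energy cutoffs, J. Math. Phys. 40 (1999), 1901--1922.
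\end{thebibliography}

\end{document}
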